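\documentclass[reqno,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Xc}{\mathbb{X}}
\newcommand{\Yc}{\mathbb{Y}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ker}{\mathsf{Ker}}
\renewcommand{\ker}{\mathsf{ker}}

\begin{document}

\title{Monotone-light factorisation systems and \\ torsion-free covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Everaert and M.~Gran proved that a torsion theory in a normal category induces a monotone-light factorisation system when it satisfies a normality condition (N) and every object is covered by a torsion-free one. We give a short, self-contained proof of all the implications in their theorem. The classes of morphisms to be compared coincide over a torsion-free object, and the morphisms $0\to B$ supply the torsion-free objects needed to reduce to that case. The only fact of descent theory required is that effective descent morphisms are regular epimorphisms. A separate argument then shows that condition (N) and the assumption of enough projectives can both be deleted from the theorem. \\ \vspace{1mm}

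\noindent {\bf Keywords}: factorisation system, monotone-light factorisation, torsion theory, normal category, effective descent morphism. \\ \vspace{1mm}

\noindent Math. Subj. Class.: 18E40, 18A32, 18A40.
\end{abstract}

\maketitle

\section*{Introduction}

Let $e$ and $m$ be morphisms in a finitely complete category $\Cc$. We write $e\downarrow m$ when each commutative square
\[
\xymatrix{
A \ar[r]^e \ar[d]_a & B \ar@{.>}[ld]|{d} \ar[d]^b\\
C \ar[r]_m & D}
\]
has exactly one diagonal $d$ making both triangles commute. For a class $\mathcal{A}$ of morphisms, $\mathcal{A}^{\downarrow}$ consists of the $m$ with $e\downarrow m$ for all $e\in\mathcal{A}$, and $\mathcal{A}^{\uparrow}$ is defined dually. A \emph{factorisation system} is a pair $(\Ef,\Mf)$ such that $\Mf=\Ef^{\downarrow}$, $\Ef=\Mf^{\uparrow}$, and every morphism has the form $m\circ e$ with $e\in\Ef$ and $m\in\Mf$.

A reflector $I\colon\Cc\to\Xc$ onto a full subcategory determines the class $\Ef$ of morphisms that it inverts, and the class $\Mf=\Ef^{\downarrow}$. In good cases these form a factorisation system, called \emph{reflective} \cite{CHK}. Carboni, Janelidze, Kelly and Par\'e \cite{CJKP} derived two further classes from it. A morphism is in $\Ef'$ if all its pullbacks are in $\Ef$. It is in $\Mf^*$ if its pullback along some effective descent morphism is in $\Mf$, where $p\colon E\to B$ is an \emph{effective descent morphism} if the pullback functor $p^*\colon(\Cc\downarrow B)\to(\Cc\downarrow E)$ is monadic. When $(\Ef',\Mf^*)$ is a factorisation system, it is called \emph{monotone-light}.

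One source of such systems in \cite{CJKP} is a hereditary torsion theory in an abelian category whose objects are all quotients of torsion-free ones. Everaert and Gran \cite[Theorem 1.6]{EG} removed the heredity assumption and passed to normal categories, under a condition (N) which is recalled below. They also described $\Ef'$ and $\Mf^*$ in terms of kernels. Their theorem has since been applied to preordered groups \cite{GM}, and the factorisation system from \cite{EGinf} on which its proof rests has been generalised to non-pointed settings \cite{CM,MM}. Another route to monotone-light systems, for reflections with stable units, goes through the main theorem of \cite{CJKP}; see Xarez \cite[Corollary 6.2]{X1}, \cite[Theorem 2.3]{X2}.

The purpose of this article is to prove the theorem of Everaert and Gran directly from the definitions. There are two observations. First, for a morphism with torsion-free codomain, the descriptions in terms of kernels are immediate. Second, if $0\to B$ lies in $\Mf^*$, then $B$ is a quotient of a torsion-free object, so that any morphism to $B$ can be pulled back to the first case. The whole proof consists of Lemma~\ref{basic} and the argument following Theorem~\ref{main}; Remark~\ref{comparison} lists what it keeps from the original proof and what it avoids. The second observation also leads to Proposition~\ref{redundant}, which removes two hypotheses from the theorem.

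\section{Main Results}

\begin{definition}\cite{ZJ}
A category is \emph{normal} if it is pointed and regular, and all its regular epimorphisms are normal, that is, cokernels.
\end{definition}

From now on $\Cc$ is a normal category. We use the following standard facts freely. Every morphism is a normal epimorphism followed by a monomorphism. Normal epimorphisms are closed under composition and pullback, each is the cokernel of its kernel, and $g$ is a normal epimorphism whenever $g\circ f$ is. A morphism and any of its pullbacks have isomorphic kernels. Finally, an effective descent morphism $p$ is a normal epimorphism: if $p$ factors through a monomorphism $i$, then $p^*$ inverts $i$, and monadic functors reflect isomorphisms.

\begin{definition}
A \emph{torsion theory} in $\Cc$ consists of full replete subcategories $\Yc$, of \emph{torsion} objects, and $\Xc$, of \emph{torsion-free} objects, such that all morphisms from a torsion object to a torsion-free one are zero, and each object $A$ fits into a sequence
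\[
\xymatrix{0 \ar[r] & T(A) \ar[r]^-{t_A} & A \ar[r]^-{\eta_A} & I(A) \ar[r] & 0}
\]
with $T(A)\in\Yc$ and $I(A)\in\Xc$, where $t_A$ is the kernel of $\eta_A$ and $\eta_A$ is the cokernel of $t_A$.
\end{definition}

Thus $\eta_A$ is the reflection of $A$ into $\Xc$, every morphism from a torsion object to $A$ factors through $t_A$, and $A$ is torsion-free exactly when $t_A=0$. Let $\Ef$ and $\Mf$ be the classes determined by the reflector $I$. By adjointness, $e\in\Ef$ if and only if every morphism from the domain of $e$ to a torsion-free object factors uniquely through $e$. Consequently $\Ef$ contains $0\to Y$ for every $Y\in\Yc$, and $\Mf=\Ef^{\downarrow}$ contains every morphism between torsion-free objects.

Following \cite{EG}, we let $\Eb$ be the class of normal epimorphisms with torsion kernel and $\Mb$ the class of morphisms with torsion-free kernel, and we consider the condition
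\begin{enumerate}
\item[(N)] if $k\colon K\to A$ is a kernel, then so is $k\circ t_K\colon T(K)\to A$.
\end{enumerate}

\begin{lemma}\label{basic}
For any torsion theory in $\Cc$:
\begin{enumerate}
\item[(a)] $\Mb=\Eb^{\downarrow}$;
\item[(b)] $\Eb\subseteq\Ef'$ and $\Mf^*\subseteq\Mb$;
\item[(c)] if $g\colon P\to X$ has a torsion-free codomain, then $g\in\Ef$ implies $g\in\Eb$, and $g\in\Mb$ implies $g\in\Mf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m\circ a=b\circ e$ with $e\in\Eb$ and $m\in\Mb$. The restriction $\Ker(e)\to\Ker(m)$ of $a$ is zero, so $a=d\circ e$ for some $d$. Since $e$ is an epimorphism, $d$ is unique and $m\circ d=b$. Conversely, let $m\in\Eb^{\downarrow}$ have kernel $k\colon K\to C$. From $(T(K)\to 0)\downarrow m$ we get $k\circ t_K=0$, so $K\in\Xc$.

(b) By (a), each $e\in\Eb$ satisfies $e\downarrow(X\to 0)$ for all $X\in\Xc$, which says that $e\in\Ef$. So $\Eb\subseteq\Ef$, and then $\Mf=\Ef^{\downarrow}\subseteq\Eb^{\downarrow}=\Mb$. Both claims follow, because pulling back preserves normal epimorphisms and does not change kernels.

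(c) If $g\in\Ef$, then $g$ is a reflection of $P$ into $\Xc$, so it is isomorphic to $\eta_P\in\Eb$. If $g\in\Mb$, then $t_P$ factors through the torsion-free object $\Ker(g)$, since $g\circ t_P=0$. Hence $t_P=0$, and $g$ is a morphism between torsion-free objects.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Everaert--Gran]\label{main}
For a torsion theory $(\Yc,\Xc)$ satisfying (N) in a normal category $\Cc$, consider the conditions:
\begin{enumerate}
\item[(1)] every object $B$ admits an effective descent morphism $E\to B$ with $E\in\Xc$;
\item[(2)] $\Mf^*=\Mb$;
\item[(3)] $\Ef'=\Eb$;
\item[(4)] $(\Ef',\Mf^*)$ is a factorisation system.
\end{enumerate}
Then (1) implies (2), and (2) implies both (3) and (4). If $\Cc$ has enough projectives with respect to effective descent morphisms, then (2) also implies (1).
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(b), only one inclusion is at issue in each of (2) and (3).

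$(1)\Rightarrow(2)$. Pull back $f\in\Mb$ along an effective descent morphism with torsion-free domain. The result is in $\Mb$, hence in $\Mf$ by Lemma~\ref{basic}(c). So $f\in\Mf^*$.

From here on assume (2), and let $B$ be any object. The morphism $0\to B$ lies in $\Mb=\Mf^*$. Its pullback along a morphism $p\colon E\to B$ is $\ker(p)$, so $\ker(p)\in\Mf$ for some effective descent morphism $p$. Since $0\to T(E)$ is in $\Ef$, the square
\[
\xymatrix{
0 \ar[r] \ar[d] & T(E) \ar@{.>}[ld] \ar[d]^{t_E}\\
\Ker(p) \ar[r]_-{\ker(p)} & E}
\]
has a diagonal. Hence $p\circ t_E=0$, and
\begin{equation}\tag{$*$}\label{cover}
p=r\circ\eta_E \quad\text{for a normal epimorphism } r\colon I(E)\to B.
\end{equation}

$(2)\Rightarrow(1)$. If $B$ is projective, then $p$ splits. By \eqref{cover} the identity of $B$ factors through $I(E)$, so $t_B=0$. Thus all projectives are torsion-free, which gives (1) when there are enough of them.

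$(2)\Rightarrow(3)$. Let $f\colon A\to B$ be in $\Ef'$. Then $r^*(f)$ is in $\Ef$, hence in $\Eb$ by Lemma~\ref{basic}(c). So $\Ker(f)\cong\Ker(r^*(f))$ is torsion, and $f$ is a normal epimorphism because $r\circ r^*(f)$ is one and factors through $f$.

$(2)\Rightarrow(4)$. By (2) and (3), we must show that $(\Eb,\Mb)$ is a factorisation system. Let $f\colon A\to B$ have kernel $k\colon K\to A$. By (N), $k\circ t_K$ is the kernel of some morphism, and hence of its normal epimorphic part $q\colon A\to Q$. Then $q\in\Eb$, and $f=m\circ q$ for some $m$. The pullback of $q$ along $\ker(m)$ is a normal epimorphism $K\to\Ker(m)$ with kernel $t_K$. So $\Ker(m)\cong I(K)$, and $m\in\Mb$.

In view of Lemma~\ref{basic}(a), it only remains to check that $\Mb^{\uparrow}\subseteq\Eb$. If the above $f$ is in $\Mb^{\uparrow}$, there is a $d$ with $d\circ f=q$ and $m\circ d=1$. As $q$ is an epimorphism, also $d\circ m=1$, so $f\in\Eb$.
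\end{proof}

\begin{remark}\label{comparison}
The orthogonality of $\Eb$ and $\Mb$, the inclusion $\Eb\subseteq\Ef'$ and the factorisation through $Q=A/T(K)$ are due to Everaert and Gran \cite{EGinf,EG}, and have been reproved above. The pullback used for $(1)\Rightarrow(2)$ is theirs too, and they apply (2) to $0\to B$ when $B$ is projective. The new step is to do this for every $B$. It yields \eqref{cover}, from which (1) and (3) both follow at once, with no use of (N).

The proof in \cite{EG} relies on five further results, none of which is needed here:
\begin{itemize}
\item the inclusion $\Ef'\subseteq(\Mf^*)^{\uparrow}$ \cite[Proposition 6.7]{CJKP};
\item the closure of $\Xc$ under extensions \cite{JT};
\item the isomorphism $A/L\cong(A/K)/(L/K)$ in normal categories;
\item the fact that pullbacks reflect monomorphisms in normal categories;
\item the description of $\Mf$ by pullback squares that comes from the semi-left-exactness of $I$.
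\end{itemize}
\end{remark}

The rest of this section goes beyond Theorem~\ref{main}, and is the only place where the full strength of monadicity is used. We need Beck's theorem \cite[VI.7]{ML}: a right adjoint $U$ is monadic if and only if it reflects isomorphisms and every parallel pair whose image under $U$ has a split coequaliser has a coequaliser preserved by $U$.

The two arguments below are instances of known techniques. The first is a case of the cancellation property of effective descent morphisms (see \cite{JST}). The second is the descent of a factorisation as in \cite{CJKP}; indeed, $(1)\Rightarrow(4)$ without (N) already follows from \cite[Corollary 6.2]{X1}, since $I$ has stable units \cite[Theorem 1.6]{EGinf}. We have not found the resulting statement in the literature.

\begin{proposition}\label{redundant}
For any torsion theory in a normal category, conditions (1) and (2) are equivalent, and they imply (N). Hence Theorem~\ref{main} holds without (N) and without the assumption on projectives.
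\end{proposition}

\begin{proof}
Neither $(1)\Rightarrow(2)$ nor \eqref{cover} used (N). To obtain $(2)\Rightarrow(1)$, we show that the morphism $r$ in \eqref{cover} is an effective descent morphism. The functor $\eta_E^*$ reflects isomorphisms, because a morphism with an invertible pullback along a normal epimorphism is a normal epimorphism with zero kernel. The right adjoint $r^*$ reflects isomorphisms because $p^*\cong\eta_E^*\circ r^*$ does.

Suppose that $(r^*(u),r^*(v))$ has a split coequaliser $c'$. Then $\eta_E^*(c')$ is a split coequaliser of $(p^*(u),p^*(v))$, so $(u,v)$ has a coequaliser $c$ preserved by $p^*$. Write $r^*(c)=\varphi\circ c'$. Then $\eta_E^*(\varphi)$ compares two coequalisers of the same pair, so it is invertible, and therefore so is $\varphi$. Thus $r^*$ preserves the coequaliser $c$, and Beck's theorem shows that $r^*$ is monadic.

Now assume (1). Let $k\colon K\to A$ be the kernel of $f\colon A\to B$, and choose an effective descent morphism $p\colon E\to B$ with $E\in\Xc$. Factor $p^*(f)\colon P\to E$ as $g\circ\eta_P$, and note that $g\colon I(P)\to E$ lies in $\Mf\subseteq\Mb$. Let $S=E\times_B-$ be the monad on $(\Cc\downarrow E)$ induced by $p^*$, and $\xi\colon S(P)\to P$ the algebra structure of $p^*(f)$.

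Being a pullback of $\eta_P$, the morphism $S(\eta_P)$ lies in $\Eb\subseteq\Ef$. Hence
\[
\eta_P\circ\xi=\xi'\circ S(\eta_P)
\]
for some $\xi'\colon S(I(P))\to I(P)$. Since $\eta_P$, $S(\eta_P)$ and $S^2(\eta_P)$ are epimorphisms, $\xi'$ is a morphism over $E$ and inherits the algebra laws from $\xi$. So $\eta_P$ is a morphism of algebras, and monadicity gives a factorisation $f=m\circ q$ with $p^*(q)\cong\eta_P$ and $p^*(m)\cong g$.

Consequently $\Ker(q)$ is torsion and $\Ker(m)$ is torsion-free. The first fact shows that $\ker(q)$, which factors through $k$, factors through $k\circ t_K$. The second shows that $q\circ k\circ t_K$, which factors through $\Ker(m)$, is zero. So $k\circ t_K$ is the kernel of $q$, and (N) holds.
\end{proof}

\section{Examples}

By Proposition~\ref{redundant}, the separate verification of (N) can be omitted from each of the examples in \cite{EG}. We add one illustration for each of the two hypotheses that have been removed. Both take place in exact normal categories, where the effective descent morphisms are the regular epimorphisms \cite{JST}.

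\subsection{Torsion theories in the category of Lie algebras}

Let $(\Yc,\Xc)$ be a torsion theory with $\Xc\neq\{0\}$ in the category of Lie algebras over a field. We use the argument given for groups in \cite{EG}, where it is adapted from \cite{RT}. If $F$ is free, then so is its subalgebra $T(F)$, by the Shirshov--Witt theorem \cite{Sh,Wi}. A non-zero free Lie algebra has a non-zero morphism to every non-zero Lie algebra, in particular to one in $\Xc$. Hence $T(F)=0$, and (1) holds.

For groups, (N) is obtained in \cite{EG} from the invariance of $T(K)$ under automorphisms. The direct analogue here would require invariance under derivations, but Proposition~\ref{redundant} makes this check unnecessary. The surjections with kernel in $\Yc$ and the homomorphisms with kernel in $\Xc$ thus form a monotone-light factorisation system.

\subsection{Finite groups versus finite solvable groups}

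The category of finite groups does not have enough projectives. Indeed, a surjection from a projective group onto $\mathbb{Z}/2$ would lift to a surjection onto $\mathbb{Z}/2^n$ for every $n$. The perfect groups and the solvable groups form a torsion theory in this category, in which $T(G)$ is the last term of the derived series of $G$. This subgroup is characteristic, so (N) holds.

Condition (1) fails, since quotients of solvable groups are solvable. By Proposition~\ref{redundant}, so does (2). More precisely, the proof of \eqref{cover} shows that for a non-solvable group $G$ the morphism $0\to G$ lies in $\Mb$ but not in $\Mf^*$.

\begin{thebibliography}{99}

\bibitem{CM} A.~Cappelletti and A.~Montoli, Torsion theories in a non-pointed context, arXiv:2506.13349.

\bibitem{CJKP} A.~Carboni, G.~Janelidze, G.~M.~Kelly and R.~Par\'e, On localization and stabilization for factorization systems, Appl. Categ. Structures 5 (1997), 1--58.

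\bibitem{CHK} C.~Cassidy, M.~H\'ebert and G.~M.~Kelly, Reflective subcategories, localizations and factorization systems, J. Austral. Math. Soc. 38 (1985), 287--329.

\bibitem{EG} T.~Everaert and M.~Gran, Monotone-light factorisation systems and torsion theories, Bull. Sci. Math. 137 (2013), 996--1006; arXiv:1401.1484.

\bibitem{EGinf} T.~Everaert and M.~Gran, Protoadditive functors, derived torsion theories and homology, J. Pure Appl. Algebra 219 (2015), 3629--3676; arXiv:1111.5448.

\bibitem{GM} M.~Gran and A.~Michel, Torsion theories and coverings of preordered groups, arXiv:2005.07937.

\bibitem{JST} G.~Janelidze, M.~Sobral and W.~Tholen, Beyond Barr exactness: effective descent morphisms, in: Categorical Foundations, Cambridge Univ. Press, 2004, 359--405.

\bibitem{JT} G.~Janelidze and W.~Tholen, Characterization of torsion theories in general categories, Contemp. Math. 431 (2007), 249--256.

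\bibitem{ZJ} Z.~Janelidze, The pointed subobject functor, $3\times3$ lemmas, and subtractivity of spans, Theory Appl. Categ. 23 (2010), 221--242.

\bibitem{ML} S.~Mac Lane, Categories for the Working Mathematician, 2nd ed., Springer, 1998.

\bibitem{MM} S.~Mantovani and M.~Messora, Pretorsion theories in prenormal categories, arXiv:2510.07040.

\bibitem{RT} J.~Rosick\'y and W.~Tholen, Factorization, fibration and torsion, J. Homotopy Relat. Struct. 2 (2007), 295--314.

\bibitem{Sh} A.~I.~Shirshov, Subalgebras of free Lie algebras, Mat. Sbornik 33 (1953), 441--452.

\bibitem{Wi} E.~Witt, Die Unterringe der freien Lieschen Ringe, Math. Z. 64 (1956), 195--216.

\bibitem{X1} J.~J.~Xarez, Internal monotone-light factorization for categories via preorders, Theory Appl. Categ. 13 (2004), 235--251.

\bibitem{X2} J.~J.~Xarez, Very-well-behaved epireflections for categories of models of sketches, arXiv:2509.07241.

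\end{thebibliography}

\end{document}
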